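\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\GL}{GL}
\newcommand{\La}{\Lambda}
\newcommand{\Mla}{\mbox{\rm Mod-$\Lambda$}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
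\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\begin{document}

\title[Generic bricks and nodal curves]{Generic bricks over tame algebras\\ and noncommutative nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the tame finite dimensional algebras with a faithful generic brick. Every such algebra is the endomorphism algebra of a tilting bundle on a rational noncommutative nodal curve of non-negative Euler characteristic. It is either concealed canonical of domestic or tubular type, or it arises from a tame concealed algebra of type $\widetilde{\mathbb A}$ or $\widetilde{\mathbb D}$ by tying and splitting simple regular modules in at most two tubes. The second case forces non-polynomial growth. As a consequence, every generic brick over an algebra of polynomial growth comes from a tame concealed or a tubular factor algebra.
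\end{abstract}

\maketitle

\section{Introduction}

Concealed canonical algebras are among the few algebras whose infinite dimensional modules are well understood. Reiten and Ringel \cite{RR} showed how the module category is organized around a generic module. Angeleri H\"ugel and Kussin \cite{AK} used universal localization to construct and classify large tilting and cotilting modules. Behind both papers is a geometric fact: the generic module belongs to a cotilting module whose heart is the category of quasi-coherent sheaves on a noncommutative curve. In this paper we ask how special this situation is among all tame algebras, and we find that it is the rule.

\smallskip

Let $\La$ be a tame algebra over an algebraically closed field. By \cite{CB4}, its one-parameter families of modules are governed by the generic modules. The generic modules considered in \cite{AK,RR} are \emph{bricks}, that is, their endomorphism ring is a division ring. Generic bricks exist precisely when there are infinitely many bricks of the same finite dimension \cite{BPS,Sc}. Given a generic brick $G$, we pass to the factor algebra $\La/\ann G$ and so assume that $G$ is faithful. We make no assumption on the quiver of $\La$, on its global dimension or on its Auslander--Reiten components.

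\smallskip

We prove in Theorem \ref{main} that $\La$ is then the algebra of global sections of a sheaf of orders $\A$ on a rational projective curve, and that $\A$ is a tilting object. The order $\A$ is nodal in the sense of Drozd, and its Euler characteristic is non-negative. If $\A$ is hereditary, then $\La$ is one of the algebras studied in \cite{AK}. Otherwise, $\La$ is cut out of a tame concealed algebra of type $\widetilde{\mathbb A}$ or $\widetilde{\mathbb D}$ by explicit conditions on at most two tubes, see Corollary \ref{pullback}.

\smallskip

The non-hereditary case does not occur for algebras of polynomial growth. We obtain in Theorem \ref{poly} a classification of the generic bricks over all these algebras: there is one for each tame concealed factor algebra, there is a series indexed by the positive rational numbers for each tubular factor algebra, and there are no others. In particular, an algebra of polynomial growth has infinitely many bricks of the same dimension if and only if it has a tame concealed factor algebra.

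\smallskip

Earlier results in this direction need additional hypotheses. Concealed canonical algebras were characterized by a separating tubular family in \cite{LP}, and by a sincere stable tube without external short cycles in \cite{RS}. A faithful standard stable tube alone imposes little on a general algebra \cite{Sk2}. The role of tame concealed and tubular algebras in polynomial growth was established for strongly simply connected algebras in \cite{Sk1}, and generic bricks over biserial algebras were studied in \cite{MP}. Burban and Drozd \cite{BD2,BD3} go in the opposite direction to ours: they start from nodal curves and produce derived tame algebras.

\smallskip

Our construction reverses the one in \cite[Sections 4 and 5]{AK}, where universal localizations of $\La$ are interpreted on a curve which is given in advance. We localize at one brick of the family, show that the result is an order over an affine curve, and put back the missing point. For tame hereditary algebras, the connection between universal localizations and orders is due to Crawley-Boevey \cite{CB3}. We rely on a theorem of Small and Warfield \cite{SW} to find the centre, and on Drozd's theorem on tame orders \cite{D}. Generic modules which are not bricks remain outside the scope of our method.

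\medskip

The paper is organized as follows. Section \ref{prel} collects facts on generic bricks and on orders. The localization is computed in Section \ref{Uloc}, and the curve is constructed in Section \ref{curve}. In Section \ref{tameness} we work out the restrictions imposed by tameness. Section \ref{results} contains the classification results.

\section{Preliminaries}\label{prel}

Throughout, $k$ is an algebraically closed field, $\La$ is a finite dimensional $k$-algebra, and modules are right modules. We put $D=\Hom_k(-,k)$ and $\hom(X,Y)=\dim_k\Hom_\La(X,Y)$, and we write $\tau$ for the Auslander--Reiten translation.

\subsection{\sc Tame algebras.}
The algebra $\La$ is \emph{tame} if, for each $n$, finitely many one-parameter families contain almost all indecomposable modules of dimension $n$. It has \emph{polynomial growth} if the number of families needed is bounded by a polynomial in $n$. It is \emph{domestic} if it is tame and has only finitely many generic modules. Domestic algebras have polynomial growth \cite{CB4}. All three properties pass to factor algebras. We will use the following standard estimate.

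\begin{lemma}\label{parameters}
Let $\La$ be tame, and let $\Zcal$ be a variety parametrizing an algebraic family of modules of dimension $n$. If every isomorphism class meets $\Zcal$ in a set of dimension at most $c$, then $\dim\Zcal\le c+n$.
\end{lemma}
\begin{proof}
By the Krull--Schmidt theorem, there is a family over a variety $\mathcal S$ of dimension at most $n$ containing all modules of dimension $n$ up to isomorphism. The pairs in $\Zcal\times\mathcal S$ which give isomorphic modules form a constructible set. It maps onto $\Zcal$, and its fibres over $\mathcal S$ have dimension at most $c$.
\end{proof}

\subsection{\sc Generic bricks.}\label{generic}
A module is \emph{generic} if it is indecomposable, infinite dimensional and of finite length over its endomorphism ring. Let $\La$ be tame, and let $G$ be a generic brick. By \cite[Sections 4 and 5]{CB4}, we have $\End_\La G=K=k(t)$. Moreover, there are a ring $R=k[t,f^{-1}]$ and an $R$-$\La$-bimodule $\mathbf M$, free of finite rank $d$ over $R$, such that $G\cong K\otimes_R\mathbf M$ and the following holds. For $\lambda$ in the set $U=\{\lambda\in k\mid f(\lambda)\ne0\}$ and $j\ge1$, the modules
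$$M_\lambda[j]=R/(t-\lambda)^j\otimes_R\mathbf M$$
are indecomposable and pairwise non-isomorphic, and $M_\lambda=M_\lambda[1]$ satisfies $\tau M_\lambda\cong M_\lambda$.

Let $\sigma_\lambda:P_1\to P_0$ be a minimal projective presentation of $M_\lambda$. For any module $X$, the map $\Hom_\La(\sigma_\lambda,X)$ has kernel $\Hom_\La(M_\lambda,X)$, and there is a natural isomorphism
\begin{equation}\label{AR}
D\Coker\Hom_\La(\sigma_\lambda,X)\cong\Hom_\La(X,\tau M_\lambda)\cong\Hom_\La(X,M_\lambda).
\end{equation}
Hence, on finite dimensional modules, the function
$$h(X)=\hom(M_\lambda,X)-\hom(X,M_\lambda)=\hom(P_0,X)-\hom(P_1,X)$$
is additive on short exact sequences. By semicontinuity, we can remove finitely many points from $U$ so that all $M_\lambda$ are bricks and the values of $h$ on the simple modules, and thus $h$ itself, do not depend on $\lambda$.

\begin{lemma}\label{stable}
Let $\lambda\in U$.
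\begin{enumerate}
\item We have $h(M_\lambda)=0$, and $h(Y)<0$ for all submodules $0\ne Y\subsetneq M_\lambda$.
\item Every factor module $I$ of $M_\lambda^e$ satisfies $h(I)\ge0$, and equality implies $I\in\add M_\lambda$.
\item The map $\Hom_\La(\sigma_\lambda,G)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M_\lambda$ is a brick, $\Hom_\La(M_\lambda,Y)=0$, while $\Hom_\La(Y,M_\lambda)\neq0$. This gives (1), which says that $M_\lambda$ is $h$-stable. The $h$-semistable modules form an exact abelian subcategory whose simple objects are the stable ones. This yields (2). It also shows that $M_\lambda$ and $M_\mu$ are Hom-orthogonal for $\mu\ne\lambda$, so $\Hom_\La(\sigma_\lambda,M_\mu)$ is bijective. The latter map is the specialization at $\mu$ of the map $\Hom_\La(\sigma_\lambda,\mathbf M)$ between free $R$-modules of finite rank. So this map has non-zero determinant, and (3) follows.
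\end{proof}

We denote by $\Filt M_\lambda$ the category of modules having a finite filtration with factors $M_\lambda$. It is closed under kernels and cokernels.

\subsection{\sc Orders on curves.}\label{orders}
Let $C$ be an integral projective curve with function field $K=k(t)$, so that its normalization is $\PP$. Put $Q=M_d(K)$. An \emph{order} on $C$ is a coherent sheaf $\A$ of $\Ocal_C$-subalgebras of the constant sheaf $Q$ with generic stalk $Q$. We write $\Qcoh\A$ for the category of quasi-coherent right $\A$-modules and $\Gamma$ for the functor of global sections. Notice that $\Ext^i_\A(\A,\Fcal)=H^i(C,\Fcal)$ vanishes for $i\ge2$.

A hereditary order $\Hcal$ contains the normalization of $\Ocal_C$, so it is an order on $\PP$. We recall its local structure from \cite[\S39]{Re}. For $y\in\PP$, the $\Hcal_y$-lattices in the simple $Q$-module form a chain
$$\cdots\supset N_0\supset N_1\supset\cdots\supset N_p=\m_yN_0\supset\cdots$$
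with $N_i\cdot\rad\Hcal_y=N_{i+1}$. The factors $N_i/N_{i+1}$, $0\le i<p$, are the distinct simple $\Hcal_y$-modules, and their dimensions add up to $d$. The number $p=p(y)$ is the \emph{weight} of $y$. The coherent $\Hcal$-modules are the coherent sheaves on the weighted projective line with these weights \cite{RV}.

\subsection{\sc Nodal orders.}\label{nodal}
Let $A$ be the completed stalk of an order at a closed point. It is \emph{nodal} if there is a hereditary order $H\supset A$ with $\rad H=\rad A$ such that $H\otimes_AS$ has length at most two over $A$ for every simple left $A$-module $S$.

\begin{thm}[Drozd \cite{D}, see also \cite{BD1}]\label{Drozd}
If $A$ is not nodal, then the category of $A$-modules of finite length is wild.
\end{thm}

The condition on lengths concerns the inclusion $A/\rad A\subset H/\rad H$ of semisimple algebras. It says that
$$\sum_V[V:S]\cdot{\rm length}_A(V)\le2$$
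for every simple $A$-module $S$, where $V$ runs through the simple $H$-modules. So each $V$ is of exactly one of the following kinds.
\begin{enumerate}
\item[--] $V$ is \emph{free}: it is simple over $A$, and it is not an $A$-summand of another simple $H$-module.
\item[--] $V$ is \emph{tied} to exactly one other simple $H$-module $V'$: both are simple over $A$, and they are isomorphic over $A$.
\item[--] $V$ is \emph{split}: it is the sum of two non-isomorphic simple $A$-modules, which occur in no other simple $H$-module.
\end{enumerate}
The algebra $A$ consists of the elements of $H$ which respect these identifications and decompositions.

An order $\A$ is \emph{nodal} if all its completed stalks are. The local orders $H$ then glue to a hereditary order $\Hcal\supset\A$. We call $y\in\PP$ a \emph{nodal point} if some simple $\Hcal_y$-module is not free, and we set
$$w(y)=\begin{cases}1&\text{if $y$ is nodal,}\\ 1-1/p(y)&\text{otherwise,}\end{cases}\qquad\qquad\chi(\A)=2-\sum_{y\in\PP}w(y).$$
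We call $\chi(\A)$ the \emph{Euler characteristic}, and we call $y$ \emph{special} if $w(y)>0$. If $\A=\Hcal$, then $\chi(\A)>0$ in the domestic case and $\chi(\A)=0$ in the tubular case.

\section{Universal localization}\label{Uloc}

{\it From now on}, unless stated otherwise, $\La$ is tame and $G$ is a \emph{faithful} generic brick. We keep the notation of Section \ref{generic}. After choosing an $R$-basis of $\mathbf M$, we view $G$ as the space of row vectors $K^d$, and
$$\La\subset M_d(R)\subset Q=M_d(K).$$
As a right $\La$-module, $Q\cong G^d$. For $\mu\in U$ put $E_\mu=M_d(\Ocal_\mu)$, where $\Ocal_\mu$ is the local ring of $\PP$ at $\mu$. Then $\La\subset E_\mu$, and $M_\mu$ is the simple $E_\mu$-module.

We fix a point $\lambda\in U$ and abbreviate
$$M=M_\lambda,\qquad\sigma=\sigma_\lambda,\qquad E=E_\lambda,\qquad\pi=t-\lambda.$$

\begin{lemma}\label{rank}
Let $X$ be a $\La$-submodule of $Q$.
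\begin{enumerate}
\item We have $\Hom_\La(M,X)=0$, and there is a natural isomorphism
$$\Hom_\La(M,Q/X)\cong\Coker\Hom_\La(\sigma,X).$$
If $X$ is finite dimensional, this space has dimension $-h(X)$.
\item If $X$ is finite dimensional and contains $\La$, then $h(X)\le h(\La)=-d$.
\item Every map $M\to Q/E$ has image in $\pi^{-1}E/E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\Hom_\La(\sigma,Q)$ is bijective by Lemma \ref{stable}(3). Now apply the snake lemma to $0\to X\to Q\to Q/X\to0$.

(2) Choose $\mu\in U$ with $X\subset E_\mu$. Each $v\in M_\mu$ defines a $\La$-linear map $X\to M_\mu$, $x\mapsto vx$, which sends $1$ to $v$. Hence $\hom(X,M_\mu)\ge d$, with equality for $X=\La$. By (1), applied to $\mu$, we have $h(X)=-\hom(X,M_\mu)$.

(3) The module $Q/E$ is a direct sum of $d$ copies of $\bigcup_jM_\lambda[j]$. For $j\ge2$, a map $M\to M_\lambda[j]$ has zero composition with the surjection $M_\lambda[j]\to M$, because $M$ is a brick and $M_\lambda[j]$ is indecomposable. So its image lies in $M_\lambda[j-1]$, and by induction in $M_\lambda[1]$.
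\end{proof}

We define submodules $\La=X_0\subset X_1\subset\cdots$ of $Q$ by letting $X_{m+1}/X_m$ be the sum of the images of all maps $M\to Q/X_m$. Put $L=\bigcup_mX_m$.

\begin{prop}\label{localization}
The following statements hold true.
\begin{enumerate}
\item $X_{m+1}/X_m\cong M^d$ for all $m\geq 0$.
\item $L\cap E=\La$ and $L+E=Q$.
\item $L$ is a finitely generated subalgebra of $Q$, and $\Hom_\La(\sigma,Y)$ is bijective for every $L$-module $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Assume by induction that $X_m$ is finite dimensional with $h(X_m)=-d$. By Lemma \ref{rank}(1), the space $\Hom_\La(M,Q/X_m)$ has dimension $d$. So $I=X_{m+1}/X_m$ is a factor module of $M^d$, and $\hom(M,I)=d$. Lemma \ref{rank}(2) gives $h(I)=h(X_{m+1})+d\le0$. By Lemma \ref{stable}(2) we conclude that $I\cong M^d$ and $h(X_{m+1})=-d$.

(2) Multiplication by $\pi^m$ identifies $Q/\pi^{-m}E$ with $Q/E$. So Lemma \ref{rank}(3) and induction give $X_m\subset\pi^{-m}E$. We obtain a map
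$$\varphi_m:X_m/\La\longrightarrow\pi^{-m}E/E$$
between modules in $\Filt M$, both of dimension $md^2$. It is enough to show that $\varphi_m$ is injective. Its kernel belongs to $\Filt M$, so we only have to check that
$$\Hom_\La(M,Q/\La)\longrightarrow\Hom_\La(M,Q/E)$$
is injective. By Lemma \ref{rank}(1) and \eqref{AR}, the dual of this map is the restriction $\Hom_\La(E,M)\to\Hom_\La(\La,M)$. The latter is surjective because $M$ is an $E$-module.

(3) By construction, every map $M\to Q/X_m$ becomes zero in $Q/X_{m+1}$. Hence $\Hom_\La(M,Q/L)=0$. By Lemma \ref{rank}(1), the map $\Hom_\La(\sigma,L)$ is bijective.

For $q\in L$, left multiplication by $q$ is a $\La$-linear endomorphism of $Q$ which sends $\La$ into $L$. The induced map $L/\La\to Q/L$ vanishes, since $L/\La$ is a union of modules in $\Filt M$. So $L$ is a subalgebra. Now $\sigma\otimes_\La L$ is a map of finitely generated projective $L$-modules whose $L$-dual is bijective. It is therefore invertible, which gives the statement on $L$-modules.

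Finally, view $\sigma$ as a matrix over $\La$, and let $L'\subset L$ be the subalgebra generated by $\La$ and the entries of $\sigma^{-1}$. Then $\Hom_\La(\sigma,L')$ is bijective, so $\Hom_\La(M,Q/L')=0$ by Lemma \ref{rank}(1). As before, the map $L/\La\to Q/L'$ vanishes, that is, $L=L'$.
\end{proof}

Thus $\La\to L$ is the reflection of $\La$ into the category of modules on which $\sigma$ is invertible, so $L$ is the universal localization of $\La$ at $M$. Next we determine its centre.

\begin{prop}\label{centre}
The algebra $L$ spans $Q$ over $K$, and it is a finitely generated module over its centre $Z=L\cap K$. The ring $Z$ is a finitely generated $k$-algebra with field of fractions $K$, and its normalization is the ring of regular functions on $\PP\setminus\{\lambda\}$.
\end{prop}
\begin{proof}
Since $L$ is finitely generated, there is $\mu\in U$ with $L\subset E_\mu$. Every $L$-submodule $Y$ of $M_\mu$ satisfies $h(Y)=0$ by Proposition \ref{localization}(3). So $M_\mu$ is a simple $L$-module by Lemma \ref{stable}(1). By Burnside's theorem, $L$ maps onto $M_d(k)$, and hence $KL=Q$. It follows that $L$ is prime with centre $L\cap K$.

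As a finitely generated, infinite dimensional subalgebra of $M_d(k(t))$, the algebra $L$ has Gelfand--Kirillov dimension one. By \cite{SW}, a finitely generated prime algebra of Gelfand--Kirillov dimension one is a finite module over its centre. By the Artin--Tate lemma, $Z$ is a finitely generated algebra, and it has Krull dimension one.

Let $K'\subset K$ be the field of fractions of $Z$. Then $Q'=K'L$ is a central simple $K'$-algebra containing $\La$. Since $G$ is indecomposable over $\La$, it is a simple $Q'$-module. So $\End_{Q'}G$ has centre $K'$. But $K\subset\End_{Q'}G\subset\End_\La G=K$, whence $K'=K$.

The normalization of $Z$ is therefore the ring of regular functions on $\PP\setminus\Pi$ for a finite non-empty set $\Pi$, and $Z$ has finite codimension in it. Suppose that $\Pi$ contains a point $y\ne\lambda$. Then the elements of $Z$ having no pole outside $y$ form an infinite dimensional space. They all lie in $L\cap E=\La$, a contradiction. Hence $\Pi=\{\lambda\}$.
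\end{proof}

\section{The curve attached to a generic brick}\label{curve}

By Proposition \ref{centre}, adding the smooth point $\lambda$ to $\Spec Z$ gives a projective curve $C$ with normalization $\PP$. The localizations of $L$ and the ring $E$ define a subsheaf $\A$ of $Q$ with stalks
$$\A_x=L_x\quad(x\in\Spec Z),\qquad\qquad\A_\lambda=E.$$
We have $L_x=M_d(\Ocal_{C,x})$ for almost all $x$, so $\A$ coincides with $M_d(\Ocal_C)$ near $\lambda$. Hence $\A$ is an order on $C$.

\begin{thm}\label{tilting}
We have $\Gamma(\A)=\La$ and $H^1(C,\A)=0$, and the derived functor
$$\mathbf R\Gamma:D(\Qcoh\A)\longrightarrow D(\Mla)$$
is an equivalence. In particular, $\A$ is a tilting object of $\Qcoh\A$, and $\Gamma$ is fully faithful on the sheaves $\Fcal$ with $H^1(C,\Fcal)=0$.
\end{thm}
\begin{proof}
Let $j:\Spec Z\to C$ be the inclusion. In the exact sequence
$$0\to\A\to j_*j^*\A\to Q/E\to0$$
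the last term is concentrated at $\lambda$, and the last two terms have no higher cohomology. So the cohomology of $\A$ is computed by the map $L\to Q/E$. By Proposition \ref{localization}(2), this map is surjective with kernel $\La$.

We show that $\A$ generates the derived category. Every complex $\Fcal$ gives rise to a triangle
$$\mathbf R\Gamma_\lambda(\Fcal)\to\mathbf R\Gamma(\Fcal)\to\Gamma(\Spec Z,\Fcal)\to$$
in $D(\Mla)$, whose first term is local cohomology at $\lambda$. Assume that $\mathbf R\Gamma(\Fcal)=0$. Then the outer terms have isomorphic cohomology modules, up to a shift. Those of the first term are $\pi$-torsion $E$-modules, so they contain $M$ unless they are zero. Those of the third term are $L$-modules, so they do not contain $M$ by Proposition \ref{localization}(3). Hence both terms vanish, and $\Fcal=0$.

Since $\mathbf R\Gamma$ commutes with direct sums, $\A$ is a compact generator. Its derived endomorphism algebra is $\La$, concentrated in degree zero, and the equivalence follows from \cite{K}.
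\end{proof}

Observe that $G$ is the module of global sections of the constant sheaf $K^d$. So far, tameness has only been used to obtain the family in Section \ref{generic}.

\section{Consequences of tameness}\label{tameness}

\subsection{\sc The local structure.}

\begin{prop}\label{isnodal}
The order $\A$ is nodal.
\end{prop}
\begin{proof}
Let $A$ be the completed stalk of $\A$ at a closed point. The $A$-modules of finite length are the coherent $\A$-modules supported at that point. On these, $\Gamma$ is restriction along $\La\to A$, and it is fully faithful by Theorem \ref{tilting}. If they formed a wild category, then $\La$ would be wild. Now apply Theorem \ref{Drozd}.
\end{proof}

As in Section \ref{nodal}, we denote by $\Hcal\supset\A$ the associated hereditary order. Let $\Jcal$ be the ideal of $\Hcal$ which is the radical at the special points and coincides with $\Hcal$ elsewhere. Then $\Jcal\subset\A$.

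\subsection{\sc The Euler characteristic.}

\begin{prop}\label{euler}
We have $\chi(\A)\ge0$.
\end{prop}
\begin{proof}
We construct families of $\La$-modules and count their parameters.

\smallskip

{\it The construction.} Choose an $\Hcal$-lattice $\Lcal$ in the constant sheaf $G$, and let $\Mcal\supset\Hcal$ be the maximal order of all local $\Ocal_{\PP}$-linear endomorphisms of $\Lcal$. Let $\Delta$ be the sum of the special points. After twisting $\Lcal$, we can assume $H^1(\PP,\Lcal(-\Delta))=0$. At a special point $y$ of weight $p$, we number the lattices so that $N_0=\Lcal_y$, and we put $V_{y,i}=N_i/N_{i+1}$. Then $N_i\Mcal_y=N_0$ for $0\le i<p$.

Let $W=k^r$, where $r$ is even and divisible by all weights. At each special point $y$ choose a flag $0=W_{-1}\subset W_0\subset\cdots\subset W_{p-1}=W$, with repetitions allowed, and put $W_{y,i}=W_i/W_{i-1}$. Replacing the stalk of $W\otimes\Lcal$ at $y$ by $\sum_iW_i\otimes N_i$, we obtain an $\Hcal$-submodule $\widetilde\Ecal\subset W\otimes\Lcal$ with
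$$\widetilde\Ecal\Mcal=W\otimes\Lcal\qquad\text{and}\qquad\widetilde\Ecal/\widetilde\Ecal\Jcal\cong\bigoplus_{y,i}W_{y,i}\otimes V_{y,i}.$$
Next choose an $\A$-submodule of $\widetilde\Ecal/\widetilde\Ecal\Jcal$ which generates it over $\Hcal$, and let $\Ecal\subset\widetilde\Ecal$ be its preimage. Then $\Ecal\Hcal=\widetilde\Ecal$, so different choices give different subsheaves $\Ecal$ of $W\otimes\Lcal$.

All these sheaves contain $W\otimes\Lcal(-\Delta)$ with a quotient of finite length. Hence $H^1(C,\Ecal)=0$. If the choices vary in an irreducible variety $\Zcal$, the submodules $\Gamma(\Ecal)\subset W\otimes\Gamma(\Lcal)$ form an algebraic family of dimension at most $cr$, where $c=\dim\Gamma(\Lcal)$.

By Theorem \ref{tilting}, an isomorphism $\Gamma(\Ecal)\cong\Gamma(\Ecal')$ comes from an isomorphism $\Ecal\cong\Ecal'$. On the generic stalks, the latter is given by a matrix in $\GL_r(K)$. This matrix preserves $\Ecal\Mcal=W\otimes\Lcal=\Ecal'\Mcal$, so it lies in $\GL_r(k)$. Thus isomorphism classes meet $\Zcal$ in sets of dimension at most $r^2$, and Lemma \ref{parameters} gives
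\begin{equation}\label{bound}
\dim\Zcal\le r^2+cr.
\end{equation}

\smallskip

{\it Local contributions.} We will use four kinds of choices. On the summands of $\widetilde\Ecal/\widetilde\Ecal\Jcal$ which are not mentioned, we take the whole summand.
\begin{enumerate}
\item[(a)] At a point of weight $p$, take a flag with all steps of dimension $r/p$. This contributes $\frac12(1-\frac1p)r^2$ parameters.
\item[(b)] Suppose that $V_{y,i}=S\oplus S'$ is split. Take the flag with $W_{y,i}=W$. Choose a decomposition $W=W'\oplus W''$ into subspaces of dimension $r/2$, and take the submodule $(W'\otimes S)\oplus(W''\otimes S')$. This contributes $\frac12r^2$ parameters.
\item[(c)] Suppose that $V_{y,i}$ is tied to $V_{y,j}$ at the same point. Take a flag for which $W_{y,i}$ and $W_{y,j}$ have dimension $r/2$, and take the graph of an isomorphism between them, tensored with the common simple $\A$-module. This contributes $\frac14r^2+\frac14r^2=\frac12r^2$ parameters.
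\item[(d)] Suppose that $V_{y,i}$ is tied to $V_{y',j}$, where $y\ne y'$. Take the flags with $W_{y,i}=W=W_{y',j}$, and take the graph of an automorphism of $W$, tensored with the common simple $\A$-module. The two points together contribute $r^2$ parameters.
\end{enumerate}
Choices involving disjoint sets of points can be made independently.

\smallskip

{\it Conclusion.} Assume first that no tie joins two different points. Using (a), (b) or (c), each special point $y$ contributes $\frac12w(y)r^2$ parameters. Letting $r$ tend to infinity in \eqref{bound}, we get $\sum_yw(y)\le2$.

Assume now that a tie joins two points $y\ne y'$. By (d) and \eqref{bound}, no other point can contribute a positive multiple of $r^2$. We claim that there is no further special point $z$, which gives $\chi(\A)=0$.

Indeed, (a) excludes $p(z)\ge2$. So there is just one simple module $V$ at $z$, of dimension $d$, and it is not free. By (b) it is not split. Hence $V$ is tied to a simple module $V'$ at a point $z'\neq z$. Since $\dim V'=d$, this is the only simple module at $z'$. Each simple module is tied to at most one other, so $z'\notin\{y,y'\}$. But then (d) applies to $z$ and $z'$, a contradiction.
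\end{proof}

\subsection{\sc Growth.}

\begin{prop}\label{growth}
If $\A\ne\Hcal$, then $\La$ is not of polynomial growth.
\end{prop}
\begin{proof}
Choose a completed stalk $A\subsetneq H$, and put $O=k[[u]]$. There is a simple $H$-module $V$ which is not free. If $V$ is tied, let $e\in A$ be a primitive idempotent belonging to the simple $A$-module $V$. If $V$ is split, let $e$ be the sum of two orthogonal primitive idempotents belonging to its two summands. The order $eHe$ is hereditary and has the same radical as $B=eAe$. There are three possibilities.
\begin{enumerate}
\item The tie joins different points. Then $eHe\cong O\times O$ and $B=k+\rad eHe$, so $B\cong k[[a,b]]/(ab)$.
\item The tie is at one point. Then $eHe\cong\left(\begin{smallmatrix}O&O\\ uO&O\end{smallmatrix}\right)$ and $B=k+\rad eHe$. The elements $a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}0&0\\u&0\end{smallmatrix}\right)$ identify $B$ with $k\langle\langle a,b\rangle\rangle/(a^2,b^2)$.
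\item $V$ is split. Then $eHe\cong M_2(O)$ and $B\cong\left(\begin{smallmatrix}O&uO\\ uO&O\end{smallmatrix}\right)$. The elements $\varepsilon=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $a=u\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ identify $B$ with the completion of $k\langle\varepsilon,a\rangle/(\varepsilon^2-\varepsilon,a^2)$ at the ideal generated by $a$.
\end{enumerate}
These are completions of two string algebras and of a clannish algebra. Their indecomposable modules of finite length are classified in \cite{BR} and \cite{CB2}, respectively. In particular, inequivalent bands, taken asymmetric in case (3), give disjoint one-parameter families of indecomposable modules. In each case the number of such bands grows exponentially with their length. In (1) we use the cyclic words in the syllables $a^ib^{-j}$ with $i,j\in\{1,2\}$. In (2) and (3) the exponents $\pm1$ of the letters $a$ and $b$ can be chosen freely, provided that both signs occur. So $B$ has exponentially many disjoint families in dimension at most $n$.

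The functor $-\otimes_BeA$, followed by restriction to $\La$, is fully faithful on modules of finite length. It multiplies dimensions by at most a constant. After removing finitely many members, it sends a one-parameter family to a one-parameter family.

Two disjoint families cannot both have infinitely many members in one and the same family of $\La$-modules. Indeed, each of them would define an infinite constructible set of parameters, and two such subsets of a line must meet. Hence the number of families needed for $\La$ is not polynomially bounded.
\end{proof}

\section{Classification results}\label{results}

We now return to an arbitrary generic brick over a tame algebra.

\subsection{\sc The structure theorem.}

\begin{thm}\label{main}
Let $\La$ be a tame algebra, let $G$ be a generic brick, and put $\overline\La=\La/\ann G$. Then there is an order $\A$ on a rational projective curve with the following properties.
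\begin{enumerate}
\item $\A$ is a tilting object of $\Qcoh\A$ with endomorphism algebra $\overline\La$. Under the induced derived equivalence, $G$ corresponds to the simple module over the generic stalk.
\item $\A$ is nodal, and $\chi(\A)\ge0$.
\end{enumerate}
More precisely, one of the following cases occurs.
\begin{enumerate}
\item[(i)] $\A$ is hereditary, of domestic or tubular weight type.
\item[(ii)] There are one or two special points, and at least one of them is nodal.
\item[(iii)] There are three special points. One is nodal, and the other two are not nodal and have weight two.
\end{enumerate}
\end{thm}
\begin{proof}
The algebra $\overline\La$ is tame, and $G$ is a faithful generic brick over it. So (1) and (2) follow from Theorem \ref{tilting} and Propositions \ref{isnodal} and \ref{euler}. The list of cases follows from $\sum_yw(y)\le2$, since $w(y)=1$ at a nodal point and $w(y)\ge\frac12$ at every special point.
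\end{proof}

The theorem can be stated without reference to curves. Recall from \cite{LM} that the concealed canonical algebras are the endomorphism algebras of tilting bundles on weighted projective lines. They are tame concealed for domestic weight type, and tubular for tubular weight type. We do not require algebras to be basic.

\begin{cor}\label{pullback}
In the situation of Theorem \ref{main}, the algebra $\overline\La$ is a subalgebra of a tame concealed or tubular algebra $\widetilde\La$, and $G$ is the restriction of a generic $\widetilde\La$-module.

If $\overline\La\ne\widetilde\La$, then $\widetilde\La$ is tame concealed of type $\widetilde{\mathbb A}$ or $\widetilde{\mathbb D}$. In this case there are distinct simple regular $\widetilde\La$-modules $V_1,V_1',\dots,V_s,V_s'$ and $T_1,\dots,T_l$, taken from at most two tubes, together with $k$-linear isomorphisms $V_i\cong V_i'$ and vector space decompositions $T_j=T_j'\oplus T_j''$, such that $\overline\La$ consists of the elements of $\widetilde\La$ which respect all these isomorphisms and decompositions.
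\end{cor}
\begin{proof}
Put $\widetilde\La=\Gamma(\Hcal)$. Since $\Hcal/\A$ has finite length, $H^1(\PP,\Hcal)=0$. A complex of $\Hcal$-modules with $\mathbf R\Gamma=0$ vanishes by Theorem \ref{tilting}, because it is a complex of $\A$-modules. So $\Hcal$ is a tilting bundle on its weighted projective line. The simple sheaves give the simple regular $\widetilde\La$-modules of the associated tubular family, and $G$ is the corresponding generic module.

In case (i) we have $\overline\La=\widetilde\La$. In cases (ii) and (iii), the weight type of $\Hcal$ is $(p,q)$ or $(p,2,2)$, and there are at most two nodal points. A global section of $\Hcal$ belongs to $\A$ precisely when it respects the ties and the splittings, see Section \ref{nodal}.
\end{proof}

\begin{rem}
(1) Nodal points do occur. Let $\La$ be the gentle algebra given by an arrow $\gamma:1\to2$ and loops $a$ at $1$ and $b$ at $2$, with $a^2=b^2=0$. Inverting $\gamma$ gives the algebra of $2\times2$ matrices over $k\langle a,b\rangle/(a^2,b^2)$. This is an order over $k[ab+ba]$ with one tied pair at the origin. The simple module over its generic stalk is a faithful generic brick over $\La$.

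\smallskip

(2) Theorem \ref{main} has a converse, which we quote from the literature and do not use. The nodal curves in (ii) and (iii) are those of string and almost string type in \cite{DV}, and their derived categories are tame \cite{VD,BD3}. The same is classical for the curves in (i). So the endomorphism algebra of a tilting bundle on any of these curves is tame, and the generic stalk provides a faithful generic brick. Combined with these references, Theorem \ref{main} shows that a tame algebra with a faithful generic brick is derived tame.

\smallskip

(3) There are at most four special points. The simple sheaves at the remaining points give pairwise Hom-orthogonal bricks, and these include almost all $M_\lambda$. Thus, up to finitely many members, the family of bricks belonging to $G$ extends to the complement of at most four points in $\PP$.
\end{rem}

\subsection{\sc Algebras of polynomial growth.}
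A tame concealed algebra has exactly one generic module, which is a faithful brick. The generic modules over a tubular algebra are bricks $G_w$ indexed by the slopes $w\in\mathbb Q^+\cup\{0,\infty\}$, see \cite{L}. They are faithful for $w\in\mathbb Q^+$, while $G_0$ and $G_\infty$ are defined over tame concealed factor algebras.

\begin{thm}\label{poly}
Let $\La$ be an algebra of polynomial growth. The following is a complete and irredundant list of the generic bricks over $\La$:
\begin{enumerate}
\item the generic module over $\La/I$, where $I$ is an ideal such that $\La/I$ is tame concealed,
\item the generic modules $G_w$, $w\in\mathbb Q^+$, over $\La/I$, where $I$ is an ideal such that $\La/I$ is tubular.
\end{enumerate}
If $\La$ is domestic, only case {\rm(1)} occurs.
\end{thm}
\begin{proof}
Let $G$ be a generic brick with annihilator $I$. Then $\La/I$ has polynomial growth, so $\A=\Hcal$ by Proposition \ref{growth}. By Corollary \ref{pullback}, the algebra $\La/I$ is tame concealed or tubular. Since $G$ is faithful over $\La/I$, it is on the list.

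Conversely, every module on the list is a generic brick with annihilator $I$, so there are no repetitions. Finally, tubular algebras have infinitely many generic modules, so they are not factor algebras of domestic ones.
\end{proof}

\begin{cor}
The following statements are equivalent for an algebra $\La$ of polynomial growth.
\begin{enumerate}
\item There are infinitely many bricks of the same finite dimension.
\item There is a generic brick.
\item There is a tame concealed factor algebra.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence of (1) and (2) holds for all tame algebras, see \cite{BPS} or \cite[Theorem D]{Sc}. The rest follows from Theorem \ref{poly}, since a tubular algebra has a tame concealed factor algebra.
\end{proof}

\subsection{\sc Tilting and cotilting modules.}
For algebras of polynomial growth, Theorem \ref{poly} places every generic brick in the setting of \cite{AK}, so the classification given there applies to $\La/\ann G$. The basic constructions of that paper extend to the nodal case.

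\begin{cor}
Let $\La$ be a tame algebra with a faithful generic brick, and let $\A$ be the associated order on $C$.
\begin{enumerate}
\item There is a cotilting $\La$-module whose heart is equivalent to $\Qcoh\A$.
\item Let $P$ be a non-empty set of closed points of $C$, and let $\La_P$ be the ring of all elements of $Q$ which lie in $\A_x$ for every $x\notin P$. Then $\La_P\oplus\La_P/\La$ is an infinite dimensional tilting module.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The object $\A$ is a finitely presented tilting object in the Grothendieck category $\Qcoh\A$. By the tilting theorem \cite{Co,CF}, this category is the heart of the torsion pair cogenerated by the cotilting module $\Gamma(\mathcal I)$, where $\mathcal I$ is an injective cogenerator. In particular, every $\La$-module corresponds to a complex of sheaves with cohomology in degrees $-1$ and $0$.

(2) The complement of $P$ is an intersection of affine open subsets of $C$. So the direct image functor embeds $D(\mbox{\rm Mod-}\La_P)$ fully faithfully in $D(\Qcoh\A)$. By Theorem \ref{tilting}, the inclusion $\La\to\La_P$ is a homological ring epimorphism.

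Moreover, $\La_P$ is the directed union of the modules $\Gamma(\A(F))$, where $F$ runs through the effective Cartier divisors supported in $P$. The sheaf $\A(F)$ has no higher cohomology, and it is locally projective, so $\Ext_\A^i(\A(F),-)=0$ for $i\ge2$. By the last sentence in the proof of (1), the module $\Gamma(\A(F))$ has projective dimension at most one. Since $\La$ is perfect, the same holds for $\La_P$. An injective homological ring epimorphism with this property yields the tilting module $\La_P\oplus\La_P/\La$ by \cite{AS}.
\end{proof}

\end{document}
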